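\documentclass[11pt,a4paper]{article}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Competitive Ratios for Online Market Intermediation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an intermediary who trades identical items, by posted prices, with an adversarial stream of sellers and buyers of unknown length $n$. Seller values are drawn independently from a known distribution $F_S$, and buyer values from $F_B$. For every pair of continuous distributions with finite means, and for limited or unlimited stock, we determine which competitive ratios $\rho(n)$ can be achieved up to a constant factor, both for welfare and for profit. The answer is an explicit integral test, and it is attained by a deterministic mechanism.

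For welfare with monotone hazard rate (MHR) buyers, $\rho$ is achievable if $\sum_n 1/(\rho(n)\,n\ln n)$ converges, and for exponential buyers only then. This improves the $O(\ln n)$ ratio of Giannakopoulos, Koutsoupias and Lazos to $O((\ln\ln n)^{1+\eps})$, and shows that their matching lower bound is incorrect. Without any regularity assumption the ratio is $O(\ln n\,(\ln\ln\ln n)^{1+\eps})$. For profit with uniform values, $\rho$ is achievable if and only if $\sum_n\rho(n)^{-2}$ converges, which closes the gap between $\Omega(\sqrt n)$ and $O(n^{1/2+\eps})$. With limited stock and MHR buyers, the ratio for profit also drops from $O(\ln n)$ to $O((\ln\ln n)^{1+\eps})$.
\end{abstract}

\section{Introduction}

A dealer who buys goods in order to resell them later has two decisions to make: how much to spend on stock for which there may be no demand, and how long to hold an item in the hope of a better buyer. Intermediaries have been studied in mechanism design since the work of Myerson and Satterthwaite~\cite{MS}, but mostly in markets where all traders are present at once, so that neither decision arises.

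Giannakopoulos, Koutsoupias and Lazos~\cite{GKL} introduced a model that isolates these two decisions. Sellers and buyers arrive one at a time, and each receives a take-it-or-leave-it offer. Their values come from known distributions, while the pattern of arrivals and its length $n$ are chosen by an adversary. Assuming that the buyer distribution is MHR and the seller distribution is log-concave, they state a competitive ratio of $\Theta(\ln n)$ for welfare. For profit they give the bounds $\Omega(\sqrt n)$ and $O(n^{1/2+\eps})$, and $O(K\ln n)$ when at most $K$ items can be stored. We know of no later improvement of these bounds.

In this paper we ask, for each given pair of distributions, which functions $\rho(n)$ are the competitive ratio of some online mechanism. We answer this question up to constant factors.

\subsection{Our Results}

In Section~\ref{sec:distros} we attach two quantities to a target ratio $\rho$. The first, $\tau_\rho(k)$, depends only on the buyer distribution. It measures how many items per seller a mechanism must hold after $k$ sellers in order to be ready for any number of buyers. The second, $\Delta_\rho$, measures the cost of acquiring these items in time. Our main results (Theorems~\ref{th:welfare} and~\ref{th:profit}) are that a ratio of $O(\rho)$ is achievable
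\begin{itemize}
\item for welfare, if and only if $\tau_{c\rho}(1)<\infty$ for some constant $c$;
\item for profit, if and only if $\Delta_{c\rho}<\infty$ for some constant $c$.
\end{itemize}
No regularity is assumed; for profit we exclude only the trivial case in which no trade can be profitable. The upper bounds come from a deterministic mechanism, and the lower bounds hold for randomized ones.

In Section~\ref{sec:general} we prove these theorems and evaluate the tests. For welfare, the condition for exponential buyers is $\sum_n1/(\rho(n)\,n\ln n)<\infty$, and it suffices for all MHR buyers. So the ratio $(\ln\ln n)^{1+\eps}$ is achievable, while $\ln\ln n$ in general is not. A ratio $\rho\geq2$ is achievable for \emph{all} distributions if and only if $\sum_n1/(n\rho(n)\ln\rho(n))<\infty$.

For profit, suppose that $F_S(x)=\Theta(x^a)$ near $0$. Then $\sum_n\rho(n)^{-1-1/a}<\infty$ suffices for every buyer distribution, and it is necessary for bounded ones. For uniform values this gives the ratio $\sqrt{n\ln n}\,(\ln\ln n)^{1/2+\eps}$ and rules out $\sqrt{n\ln n}$. In Section~\ref{sec:stock} we turn to a stock of size $K$, where we improve $O(K\ln n)$ to $O(\sqrt K(\ln\ln n)^{1+\eps})$ with the same deficit. The factor $\sqrt K$ is necessary for that deficit, and it disappears if the deficit may grow with $K$.

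Some of these results contradict statements in~\cite{GKL}, namely the lower bounds for welfare and, for some log-concave seller distributions, the upper bound for profit. Remarks~\ref{rem:welfare} and~\ref{rem:profit} locate the two faulty steps and give counterexamples. Our proofs use no result of~\cite{GKL}. We have not optimized constants, and we do not revisit the balanced streams that are also studied there.

\subsection{Prior Work}

The model and the questions are those of~\cite{GKL}; statement numbers refer to the arXiv version of March 2017. Online market clearing with expiring bids was studied earlier by Blum, Sandholm and Zinkevich~\cite{BSZ}. Later work on online trading has moved to other input models. These include random arrival order~\cite{KL,CHWY}, prophet inequalities for buying and selling~\cite{CCDHOS,AGWZ}, stationary Poisson arrivals~\cite{Cohen}, and adversarial values with resource augmentation~\cite{ABLV}.

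The selling side of our problem is pricing with an unknown horizon. Hajiaghayi, Kleinberg and Sandholm~\cite{HKS} showed that no constant ratio is possible there, even for i.i.d.\ values from a known distribution. Alijani et al.~\cite{ABGMW} gave a lower bound of $\Omega(\log n/\log\log n)$ for horizons up to $n$. Our worst-case distribution follows the pattern of these constructions, and the device of bounding the benchmark separately in geometric stages also appears in~\cite{ABGMW}. Balseiro, Kroer and Kumar~\cite{BKK} obtained a logarithmic, nearly optimal ratio when the horizon lies in a known window, by consuming the supply at a decreasing rate. These bounds concern the worst distribution, and the supply is given at the start.

Spreading a stock over increasing price levels is the basic idea of one-way trading~\cite{EFKT}, for which Chin et al.~\cite{Chin} obtained ratios of the form $\log r\,(\log\log r)^{1+\eps}$ when the price range $r$ is unknown. Dawid et al.~\cite{Dawid} characterized the payoffs $f$ that can be guaranteed as a function of a running maximum by the condition $\int_1^\infty f(\theta)\theta^{-2}d\theta\leq1$. Our quantity $\tau_\rho$ is an integral of the same kind. It has an extra term, which accounts for the limited rate at which buyers with high values arrive.

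\section{Preliminaries and Notation}

An input is a string $\sigma\in\{S,B\}^*$ of length $n$ with $n_S$ sellers, fixed in advance. All values are independent. Those of sellers have cdf $F_S$ and those of buyers have cdf $F_B$. Both cdfs are continuous and supported in $[0,\infty)$, with finite means $\mu_S$ and $\mu_B$. Let $F_S^{-1}(u)$ be the least $x$ with $F_S(x)\geq u$, let $\bar q=F_S^{-1}(1/2)$, and let $\omega=\sup\{x:F_B(x)<1\}\in(0,\infty]$. We write $x_+=\max\{x,0\}$ and $\N=\{1,2,\dots\}$. A distribution $F$ is MHR if $\ln(1-F)$ is concave.

An \emph{online mechanism} knows $F_S$ and $F_B$. At each step it learns whether the agent is a seller or a buyer, and it either posts a price or skips the agent. This choice may depend on the earlier agents' types and responses, and on private randomness. A seller sells one item if her value is at most the price. A buyer buys one item if her value is at least the price and the stock is not empty. The stock starts empty and may never exceed $K\in\N\cup\{\infty\}$.

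The \emph{welfare} $\W(A,\sigma)$ of a mechanism $A$ is the expected total value of the sellers who keep their item and the buyers who receive one. Its \emph{profit} $\R(A,\sigma)$ is its expected revenue minus its expected spending. The benchmark $\opt$ is the best posted-price mechanism that knows $\sigma$ and obeys the same stock limit. Our upper bounds for welfare hold even against a \emph{prophet}, who also knows all values and makes any feasible set of trades.

Throughout, $\rho:\N\to[1,\infty)$ is nondecreasing; formulas such as $\ln\ln n$ are meant for large $n$. A mechanism $A$ is \emph{$\rho$-competitive for welfare} if $\W(\opt,\sigma)\leq\rho(n)\W(A,\sigma)$ for all $\sigma$. It is \emph{$\rho$-competitive for profit with deficit $D\geq 0$} if
\begin{equation}\label{eq:def}
\R(\opt,\sigma)\leq\rho(n)\bigl(\R(A,\sigma)+D\bigr)\qquad\text{for all }\sigma .
\end{equation}
We call $\rho$ \emph{achievable} if some online mechanism is $c\rho$-competitive for a constant $c$ (with a finite deficit, in the case of profit).

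Definition~\eqref{eq:def} is how the additive constant is interpreted and used in the proofs of~\cite{GKL}. The definition displayed there puts the constant outside the factor $\rho(n)$. Read literally, for unbounded $\rho$ this would force the spending on $S^n$ to tend to $0$, so that nothing could be bought on these streams.

\section{Distributional Properties}\label{sec:distros}

We treat the two objectives together. The \emph{gain} of a sale is the buyer's value in the case of welfare, and the price in the case of profit. For $\theta\geq0$ and $X\sim F_B$ let
\[
G(\theta)=\E\bigl[X\,\one\{X\geq\theta\}\bigr]\quad\text{(welfare)},\qquad
G(\theta)=\max_{p\geq\theta}\,p\,(1-F_B(p))\quad\text{(profit)}.
\]
Let $\pi(\theta)=\theta$ in the first case, and let $\pi(\theta)\geq\theta$ be a maximizer in the second. One exists because $\mu_B<\infty$. In both cases $G$ is continuous and nonincreasing, and $G(\theta)>0$ exactly when $\theta<\omega$. Hence for every real $L\geq1$ there is a unique $v(L)>0$ with
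\[
v(L)=L\cdot G(v(L)),
\]
and $v(L)\geq\theta$ if and only if $LG(\theta)\geq\theta$. The next lemma shows that $v(L)$ is, up to a factor of $2$, the worth of one item in front of $L$ buyers.

\begin{lemma}\label{lem:basic}
For either objective:
\begin{enumerate}
\item\label{b:mono} $v(L)$ is nondecreasing, $v(L)/L$ is nonincreasing, $v(L)<\omega$, and $v(L)\to\omega$ as $L\to\infty$.
\item\label{b:post} If an item is available, posting $\pi(\theta)$ to a buyer has expected gain $G(\theta)$. For $\theta>0$ this price is accepted with probability at most $G(\theta)/\theta$.
\item\label{b:upper} From any fixed set of $t$ buyers, sales of gain at least $\theta$ contribute at most $tG(\theta)$ in expectation. This holds for every posted-price mechanism and, in the case of welfare, for the prophet.
\item\label{b:lower} Offering one item at price $\pi(v(L))$ to $L\in\N$ buyers in turn has expected gain at least $v(L)/2$.
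\end{enumerate}
\end{lemma}
\begin{proof}
Property~\ref{b:mono} follows from the remarks above and $v(L)/L=G(v(L))$. For Property~\ref{b:post}, every sale at price $\pi(\theta)$ gains at least $\theta$. Property~\ref{b:upper} is the definition of $G$, since a posted price is independent of the value of the buyer who receives it. In Property~\ref{b:lower} the acceptance probability is some $y\leq1/L$, so the expected gain is
\[
\sum_{i=0}^{L-1}(1-y)^i\,\frac{v(L)}L\geq\sum_{i=0}^{L-1}\Bigl(1-\frac iL\Bigr)\frac{v(L)}L\geq\frac{v(L)}2.\qedhere
\]
\end{proof}

On the stream $S^kB^{kL}$, which has length $k(L+1)$, a $\rho$-competitive mechanism should gain about $v(L)/\rho(k(L+1))$ per seller. At most $LG(\theta)$ of this can come from sales of gain at least $\theta$. The rest must come from cheaper sales, which use up more items. This leads to the following definition.

\begin{definition}
For $k\in\N$ and $\theta>0$ let
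\begin{gather}
\Psi_k(\theta)=\sup_{L\in\N}\left(\frac{v(L)}{\rho(k(L+1))}-L\,G(\theta)\right)_{\!+},\label{eq:psi}\\
\tau_\rho(k)=\int_0^\infty\Psi_k(\theta)\,\frac{d\theta}{\theta^2},\qquad\qquad
\Delta_\rho=\int_0^{\bar q}\ \sup_{k\in\N,\;k\leq K}\ k\,\bigl(\tau_\rho(k)-F_S(x)\bigr)_+\,dx .\notag
\end{gather}
We drop the subscript $\rho$ when it is clear.
\end{definition}

The function $\Psi_k$ is nondecreasing. The $L$-th term in~\eqref{eq:psi} vanishes for $\theta\leq v(L)$, so $\Psi_k(\theta)\leq\theta$, and $\Psi_k=0$ on $(0,v(1)]$. Moreover $\tau_\rho(k)$ is nonincreasing in $k$, and for $c\geq1$,
\begin{equation}\label{eq:scale}
\tau_{c\rho}(k)\leq\tau_\rho(k)/c,\qquad\Delta_{c\rho}\leq\Delta_\rho/c,\qquad
\bar q\,\bigl(\tau_\rho(1)-\tfrac12\bigr)\leq\Delta_\rho\leq\bar q\,K\,\tau_\rho(1).
\end{equation}
The next two lemmas evaluate $\tau$ and $\Delta$. They are needed only for the explicit rates, and are proved in Appendix~\ref{sec:appendix}.

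\begin{lemma}\label{lem:tau}
For either objective:
\begin{enumerate}
\item\label{t:all} For every $F_B$, $\tau(k)\leq2\sum_{j\geq0}1/\rho(2^jk)$.
\item\label{t:bdd} If $\omega<\infty$, then $\frac{v(1)}{\omega\rho(2k)}\leq\tau(k)\leq\frac{\omega}{v(1)\rho(k)}$.
\item\label{t:mhr} If $F_B$ is MHR, then $v(1)\geq\mu_B/4$ and $\tau(1)\leq6/\rho(1)+2\sum_{j\geq1}1/\rho(2^{2^j})$. If $F_B$ is exponential, then $\tau(1)\geq\frac18\sum_{j\geq2}1/\rho(2^{2^j})-1$.
\item\label{t:par} If $F_B$ is Pareto with index $b>1$, that is, $1-F_B(x)=x^{-b}$ for $x\geq1$, then with $b'=b/(b-1)$,
\[
(1-2^{-1/b})\sum_{j\geq1}\bigl(2\rho(2^jk)\bigr)^{-b'}\leq\tau(k)\leq2\sum_{j\geq0}\rho(2^jk)^{-b'}.
\]
\item\label{t:worst} Let $\rho\geq2$. If $\sum_n1/(n\rho(n)\ln\rho(n))$ converges, then $\tau(1)$ is at most a constant that depends only on $\rho$. If it diverges, there is an unbounded $F_B$ with a density and finite mean such that $\tau_{c\rho}(1)=\infty$ for all $c\geq1$.
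\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:delta}
Let $a>0$ and $\tau(1)\leq1$. If $F_S(x)\geq(x/s)^a$ on $[0,\bar q]$, then $\Delta\leq s\sum_{k\leq K}\tau(k)^{1+1/a}$. If $F_S(x)=\Theta(x^a)$ as $x\to0$, then $\Delta=\Theta\bigl(\sum_{k\leq K}\tau(k)^{1+1/a}\bigr)$, with constants that depend only on $F_S$.
\end{lemma}

\section{General Setting}\label{sec:general}

The stream is now arbitrary, and $K$ may be finite or infinite. We first describe the mechanism and prove the bounds on the gain that both objectives share.

\subsection{The Mechanism}

We begin with the prices for buyers. Fix $M\geq80$ and let $\theta_j=2^jv(M)$ for $j\geq0$. For $k\in\N$ and $0<\eta\leq1/M$, the \emph{$(k,\eta)$-schedule} is an infinite sequence of prices made of stages $j=0,1,\dots$. Stage $j$ offers the price $\pi(\theta_j)$ to the next
\[
T_j=1+\left\lfloor\frac{\eta\,k\,\Psi_k(\theta_{j+1})}{G(\theta_j)}\right\rfloor
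\]
buyers, where $T_j=\infty$ if $G(\theta_j)=0$. For $t\in\N$ put
\[
V(k,t)=t\,v(L)/L,\qquad\text{where }L=\lceil t/k\rceil .
\]

\begin{lemma}\label{lem:schedule}
The acceptance probabilities of all prices in the $(k,\eta)$-schedule sum to at most $4\eta k\tau(k)+2/M$. If items are always available and $n\geq2k-1+t$, then the expected gain from the first $t$ buyers is at least $\eta V(k,t)/(2\rho(n))$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, stage $j$ contributes at most $\bigl(\eta k\Psi_k(\theta_{j+1})+G(\theta_j)\bigr)/\theta_j$ to the sum. Since $\Psi_k$ is nondecreasing,
\[
\frac{\Psi_k(\theta_{j+1})}{\theta_j}\leq4\int_{\theta_{j+1}}^{\theta_{j+2}}\Psi_k(\theta)\frac{d\theta}{\theta^2}.
\]
Also $\sum_jG(\theta_j)/\theta_j\leq2G(\theta_0)/\theta_0=2/M$. This proves the first claim.

For the second, let the $t$-th buyer be in stage $j$, and let $L=\lceil t/k\rceil$. The expected gain is at least $tG(\theta_j)$, because $G$ is nonincreasing. If $j=0$, this is $tv(M)/M\geq\eta\,tv(1)\geq\eta V(k,t)$. If $j\geq1$, then stage $j-1$ is complete, so the expected gain is also at least $T_{j-1}G(\theta_{j-1})\geq\eta k\Psi_k(\theta_j)$. Averaging the two bounds and using $k\geq t/L$, it is at least
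\[
\frac\eta2\cdot\frac tL\bigl(\Psi_k(\theta_j)+LG(\theta_j)\bigr)\geq\frac\eta2\cdot\frac tL\cdot\frac{v(L)}{\rho(k(L+1))}.
\]
Finally, $k(L+1)\leq2k-1+t\leq n$.
\end{proof}

Now assume $\tau_\rho(1)\leq1$ and fix $\alpha\in(0,1/2]$. Let $k_m=\min\{2^m,K\}$. Cut the stream into \emph{rounds} $m=0,1,\dots$, where round $m$ ends with its $k_m$-th seller or with the end of the stream. Define
\[
\kappa_m=\max\bigl\{1,\lfloor k_0\tau(k_0)\rfloor,\dots,\lfloor k_m\tau(k_m)\rfloor\bigr\},\qquad
u_m=\frac{\alpha\kappa_m}{k_m},\qquad
\eta_m=\frac{\max\{1,\alpha\kappa_m\}}{M\kappa_m}.
\]
Then $\kappa_m$ is nondecreasing, $k_m\tau(k_m)/2\leq\kappa_m\leq k_m$, $u_m\leq\alpha$ and $\eta_m\leq1/M$. The mechanism $A(\rho,\alpha,M)$ is the following.
\begin{itemize}
\item To a seller of round $m$, post the price $F_S^{-1}(u_m)$ if the stock is below $\kappa_m$. Otherwise skip her.
\item To the buyers of round $m+1$, post the prices of the $(k_m,\eta_m)$-schedule, starting from its beginning.
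\end{itemize}
The buyers of round $0$ precede all sellers, so nobody can serve them. The mechanism is deterministic, and its stock never exceeds $K$.

\begin{lemma}\label{lem:gain}
On every stream of length $n$, the expected gain of any offline posted-price mechanism is at most $\frac{288M}\alpha\rho(n)$ times that of $A(\rho,\alpha,M)$. In the case of welfare the same holds for the prophet.
\end{lemma}
\begin{proof}
We compare the two round by round. Suppose round $m+1$ has $t\geq1$ buyers. Write $k=k_m$, $L=\lceil t/k\rceil$ and $w=\alpha\kappa_m$.

The offline algorithm enters the round with at most $\min\{K,2^{m+1}\}=k_{m+1}$ items, and buys at most $k_{m+1}\leq2k$ more. So it makes at most $\min\{t,4k\}$ sales. This is at most $8t/L$, because $L=1$ if $t\leq k$, and $L\leq2t/k$ otherwise. Split the sales according to whether their gain is below $v(L)$. By Lemma~\ref{lem:basic}, the expected offline gain in the round is at most
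\begin{equation}\label{eq:optround}
\frac{8t}L\,v(L)+tG(v(L))=9V(k,t).
\end{equation}

Next we show that our mechanism has an item for any given buyer of the round with probability at least $\min\{1,w\}/16$. Let $Y$ be the number of sellers of round $m$ whose value is at most $F_S^{-1}(u_m)$. Let $Z$ be the number of buyers of rounds $m$ and $m+1$ who precede the given buyer and whose value is at least their scheduled price, ignoring round $0$. During round $m$, either the stock reaches $\kappa_m$ or all $Y$ items are bought. Therefore the given buyer finds a stock of at least $\min\{Y,\kappa_m\}-Z$.

The variable $Y$ is binomial with mean $w$, so $\E[Y^2]\leq w+w^2$. The Paley--Zygmund inequality gives
\[
\Pr[Y>w/2]\geq\frac{w^2}{4(w+w^2)}\geq\frac{\min\{1,w\}}8 .
\]
By Lemma~\ref{lem:schedule}, the buyers of round $m+1$ contribute to $\E[Z]$ at most
\[
8\eta_m\kappa_m+\frac2M\leq\frac{10\max\{1,w\}}M\leq\frac{\max\{1,w\}}8 .
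\]
The same bound holds for round $m$, as $\kappa_{m-1}\leq\kappa_m$. By Markov's inequality, $Z<\max\{1,w\}/2$ with probability at least $1/2$. Since $Z$ is an integer, this event implies $Z\leq w/2$. Now $Y$ and $Z$ are independent and $\kappa_m>w/2$, so the stock is positive with probability at least $\min\{1,w\}/16$.

The stock that a buyer finds is independent of her value. Since $k_{i+1}\leq2k_i$ for all $i$, induction gives $k_0+\dots+k_m\geq2k-1$, and hence $n\geq2k-1+t$. By Lemma~\ref{lem:schedule}, our expected gain in the round is at least
\[
\frac{\min\{1,w\}}{16}\cdot\frac{\eta_mV(k,t)}{2\rho(n)}=\frac{\alpha V(k,t)}{32M\rho(n)}.
\]
Compare this with~\eqref{eq:optround} and sum over the rounds.
\end{proof}

Conversely, no mechanism can do with substantially fewer items.

\begin{lemma}\label{lem:items}
Let $k\leq K$ and $D\geq0$. Suppose that for every $L\in\N$ an online mechanism has expected gain at least $kv(L)/\rho(k(L+1))-D$ on $S^kB^{kL}$. Then it buys at least $k\tau_\rho(k)-D/v(1)$ items from the $k$ sellers in expectation.
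\end{lemma}
\begin{proof}
Run the mechanism on $k$ sellers followed by infinitely many buyers. As it is online, its run on $S^kB^{kL}$ is a prefix of this run. Let $\Gamma(\theta)$ be the expected total gain from sales whose gain is less than $\theta$. By Lemma~\ref{lem:basic}, for every $L$,
\[
\Gamma(\theta)\geq\frac{kv(L)}{\rho(k(L+1))}-D-kLG(\theta).
\]
Together with $\Gamma\geq0$, this gives $\Gamma(\theta)\geq k\Psi_k(\theta)-D$. A sale of gain $g>0$ satisfies $g\int_g^\infty\theta^{-2}d\theta=1$. So the expected number of sales, and hence of purchases, is at least
\[
\int_0^\infty\Gamma(\theta)\frac{d\theta}{\theta^2}\geq\int_{v(1)}^\infty\bigl(k\Psi_k(\theta)-D\bigr)\frac{d\theta}{\theta^2}=k\tau_\rho(k)-\frac D{v(1)}.\qedhere
\]
\end{proof}

\subsection{Welfare}

In this subsection $G$, $v$ and $\tau$ are those of the welfare objective.

\begin{theorem}\label{th:welfare}
For all $F_S$, $F_B$ and $K$, a ratio $\rho$ is achievable for welfare if and only if $\tau_{c\rho}(1)<\infty$ for some $c\geq1$. More precisely:
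\begin{enumerate}
\item If $\tau_\rho(1)\leq1$, then $A(\rho,\frac12,80)$ is $46080\rho$-competitive, even against the prophet.
\item If some online mechanism is $\rho$-competitive, then $\tau_{4\rho}(1)\leq1+\mu_S/v(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The sellers contribute at most $n_S\mu_S$ to the welfare of the prophet. Our mechanism never offers more than the median $\bar q$, so every seller with value above $\bar q$ keeps her item. These sellers contribute at least $n_S\mu_S/2$. Lemma~\ref{lem:gain} bounds the contribution of the buyers, and the first claim follows.

On $SB^L$, an offline mechanism can post $\bar q$ to the seller and $v(L)$ to the buyers. By Lemma~\ref{lem:basic} its welfare is at least $v(L)/4$. A $\rho$-competitive mechanism therefore has expected gain at least $v(L)/(4\rho(L+1))-\mu_S$. It buys at most one item, so Lemma~\ref{lem:items}, applied to $4\rho$ with $k=1$, gives the second claim. The equivalence follows from the two claims and~\eqref{eq:scale}.
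\end{proof}

\begin{theorem}\label{th:welfarerates}
For welfare, with any $F_S$ and $K$:
\begin{enumerate}
\item If $F_B$ has bounded support, a constant ratio is achievable.
\item If $F_B$ is MHR, then $\rho$ is achievable whenever $\sum_{n\geq2}\frac1{\rho(n)\,n\ln n}<\infty$. For exponential $F_B$ this condition is also necessary.
\item If $F_B$ is Pareto with index $b>1$, then $\rho$ is achievable if and only if $\sum_n\frac1{n\rho(n)^{b/(b-1)}}<\infty$.
\item A ratio $\rho\geq2$ is achievable for every $F_B$ if and only if $\sum_n\frac1{n\rho(n)\ln\rho(n)}<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Theorem~\ref{th:welfare} with Lemma~\ref{lem:tau}. For nonincreasing $f\geq0$, Cauchy condensation shows that $\sum_jf(2^j)$ converges if and only if $\sum_nf(n)/n$ does, and that $\sum_jf(2^{2^j})$ converges if and only if $\sum_nf(n)/(n\ln n)$ does.
\end{proof}

In the last three cases, the respective ratios
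\[
(\ln\ln n)^{1+\eps},\qquad(\ln n)^{1-1/b+\eps},\qquad\ln n\,(\ln\ln\ln n)^{1+\eps}
\]
pass the test for every $\eps>0$ and fail it for $\eps=0$. In cases 2 and 4, the constant factor of our mechanism does not depend on the distributions.

\begin{remark}\label{rem:welfare}
Lemma~4 of~\cite{GKL} asserts that every online mechanism has bounded welfare on $SB^n$. From it are derived the lower bounds $\Omega(\ln n)$ for exponential values and $\Omega(n^{1-\eps})$ for Pareto values (Theorems~2 and~3 there). Its proof assumes that the buyer prices may be taken to be nonincreasing, because swapping two adjacent prices into decreasing order does not lower the welfare. But the swap can lower the welfare of the stream that stops between the two buyers.

For a direct counterexample, take exponential values of mean $1$. Buy at the median, and post $p_t=\ln(t+2)+\frac32\ln\ln(t+2)$ to the $t$-th buyer. Since $\sum_te^{-p_t}<\infty$, the item remains in stock with probability bounded away from $0$. The welfare on $SB^n$ is therefore $\Omega\bigl(\sum_{t\leq n}p_te^{-p_t}\bigr)=\Omega(\sqrt{\ln n})$, while the optimum is $O(\ln n)$.
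\end{remark}

\subsection{Profit}

From here on $G$, $v$, $\tau$ and $\Delta$ are those of the profit objective. We say that \emph{trade is possible} if $F_S(q)>0$ for some $q<\omega$. Otherwise no item can be sold for more than it costs, and the optimal profit is always $0$.

\begin{theorem}\label{th:profit}
Suppose that trade is possible. For every $K$, a ratio $\rho$ is achievable for profit if and only if $\Delta_{c\rho}<\infty$ for some $c\geq1$. More precisely, there is a constant $c$, depending only on $F_S$ and $F_B$, such that for all $K$ and $\rho$:
\begin{enumerate}
\item If $\tau_\rho(1)\leq1$ and $\Delta_\rho<\infty$, then a deterministic online mechanism is $c\rho$-competitive with deficit $\bar q+2\Delta_\rho$.
\item If some online mechanism is $\rho$-competitive with deficit $D$, then $\Delta_{c\rho}\leq c\,(1+D)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence follows from the two claims and~\eqref{eq:scale}. Since trade is possible and $v(L)\to\omega$, we can fix $\alpha\in(0,1/2]$ and $M\geq80$ such that
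\[
q_0:=F_S^{-1}(\alpha)<v(M)=:p_0 .
\]
We prove the two claims as separate lemmas.

\begin{lemma}\label{lem:profitupper}
If $\tau_\rho(1)\leq1$, then $A(\rho,\alpha,M)$ is $\frac{288M}{\alpha(1-q_0/p_0)}\rho$-competitive with deficit $\bar q+2\Delta_\rho$.
\end{lemma}
\begin{proof}
Keep the items in a stack, and always sell the top one. Every item costs at most $q_0$ and every sale brings at least $p_0$. So in every run, the profit is at least $1-q_0/p_0$ times the revenue, minus the cost of the items left in the stack. By Lemma~\ref{lem:gain}, it suffices to show that these items cost at most $\bar q+2\Delta_\rho$.

Fix $x\in[0,q_0]$. An item that costs more than $x$ was bought in a round $m$ with $u_m>F_S(x)$, and it sits at height at most $\kappa_m$. Suppose that $\kappa_m\geq2$ for such a round. Then $\kappa_m\leq k_i\tau(k_i)$ for some $i\leq m$, while $k_iF_S(x)<k_mu_m\leq\kappa_m/2$. Hence $\kappa_m\leq2k_i(\tau(k_i)-F_S(x))$. It follows that the stack holds at most
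\[
1+2\sup_{k\leq K}k\,(\tau(k)-F_S(x))_+
\]
items that cost more than $x$. Integrating over $x\in[0,q_0]\subseteq[0,\bar q]$ bounds their total cost as required.
\end{proof}

\begin{lemma}\label{lem:profitlower}
There is a constant $c_1\geq1$, depending only on $F_S$ and $F_B$, such that if an online mechanism is $\rho$-competitive with deficit $D$, then $\Delta_{c_1\rho}\leq D+\bar q\,(p_0+D)/v(1)$.
\end{lemma}
\begin{proof}
We first show that for all $k\leq K$ and $L\in\N$,
\begin{equation}\label{eq:optlower}
\R(\opt,S^kB^{kL})\geq kv(L)/c_1-p_0 .
\end{equation}
If $v(L)\geq4q_0$, post $q_0$ to all sellers. If the $i$-th seller accepts, offer her item at price $\pi(v(L))$ to the $i$-th block of $L$ buyers. By Lemma~\ref{lem:basic} the profit is at least $k\alpha(v(L)/2-q_0)\geq k\alpha v(L)/4$.

If $v(L)<4q_0$, let $\beta=1-F_B(p_0)>0$ and $\gamma=\min\{\alpha,\beta\}$. Post $F_S^{-1}(\gamma/2)\leq q_0$ to all sellers and $p_0$ to the first $k$ buyers. The numbers of willing sellers and buyers are independent variables $Y\sim\mathrm{Bin}(k,\gamma/2)$ and $Z\sim\mathrm{Bin}(k,\beta)$. Let $d=\E[Z-Y]\geq k\beta/2$. From $x_+\leq(x+d)^2/(4d)$ we get
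\[
\E[(Y-Z)_+]\leq\frac{\mathrm{Var}(Y-Z)}{4d}\leq\frac{3k\beta/2}{2k\beta}<1 .
\]
We sell $Y-(Y-Z)_+$ items, so the profit is at least $(p_0-q_0)k\gamma/2-p_0$. Thus~\eqref{eq:optlower} holds with $c_1=\max\{4/\alpha,\ 8q_0/(\gamma(p_0-q_0))\}$.

By~\eqref{eq:def} and~\eqref{eq:optlower}, the online revenue on $S^kB^{kL}$ is at least $kv(L)/(c_1\rho(k(L+1)))-(p_0+D)$. By Lemma~\ref{lem:items}, the mechanism buys at least $k\tau_{c_1\rho}(k)-(p_0+D)/v(1)$ items in expectation from the first $k$ sellers.

Now run it on $K$ sellers, or on infinitely many if $K=\infty$. Let $P(x)$ be the expected number of items bought at a price above $x$. Since $\R(\opt,S^k)=0$, the expected spending on every prefix is at most $D$, so $\int_0^\infty P(x)\,dx\leq D$. Among the first $k$ sellers, only $kF_S(x)$ in expectation have value at most $x$. Hence for all $k\leq K$,
\[
k\bigl(\tau_{c_1\rho}(k)-F_S(x)\bigr)_+\leq P(x)+(p_0+D)/v(1).
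\]
Take the supremum over $k$ and integrate over $[0,\bar q]$.
\end{proof}
The theorem follows by taking $c$ large enough and using~\eqref{eq:scale}.
\end{proof}

\begin{theorem}\label{th:profitrates}
Let $K=\infty$ and suppose that trade is possible. For profit:
\begin{enumerate}
\item If $F_S(x)=\Omega(x^a)$ as $x\to0$, then for every $F_B$, the ratio $\rho$ is achievable whenever $\sum_n\rho(n)^{-(1+1/a)}<\infty$.
\item If $F_S(x)=\Theta(x^a)$ and $F_B$ has bounded support, this condition is also necessary.
\item If $F_S(x)=\Theta(x^a)$ and $F_B$ is Pareto with index $b>1$, then $\rho$ is achievable if and only if $\sum_n\rho(n)^{-(1+1/a)b/(b-1)}<\infty$.
\item If $F_S(x_0)=0$ for some $x_0>0$, the optimal ratio is $\Theta(n)$ when $F_B$ has bounded support, and $\Theta(n^{1-1/b})$ when $F_B$ is Pareto with index $b>1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f:\N\to[0,\infty)$ be nonincreasing and $p=1+1/a$. Then $\sum_kf(2^jk)^p\leq2^{-j}\sum_nf(n)^p$. By Minkowski's inequality in $\ell^p(\N)$,
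\begin{equation}\label{eq:mink}
\Bigl\|\sum_{j\geq0}f(2^j\,\cdot)\Bigr\|_p\leq\frac{\|f\|_p}{1-2^{-1/p}} .
\end{equation}
Take $f=1/\rho$ in cases 1 and 2, and $f=\rho^{-b/(b-1)}$ in case 3. By Lemma~\ref{lem:tau} and~\eqref{eq:mink}, $f\in\ell^p$ implies $\tau_\rho\in\ell^p$. Conversely, in cases 2 and 3, Lemma~\ref{lem:tau} gives $\tau_{c\rho}(k)=\Omega(f(2k))$ for each fixed $c$, so $\tau_{c\rho}\in\ell^p$ implies $f\in\ell^p$. Now apply Lemma~\ref{lem:delta} and Theorem~\ref{th:profit}, enlarging $c$ so that $\tau_{c\rho}(1)\leq1$.

In case 4 we have $x_0\sup_kk\tau(k)\leq\Delta\leq\bar q\sup_kk\tau(k)$. So $\rho$ is achievable if and only if $\tau_{c\rho}(k)=O(1/k)$ for some $c$. By Lemma~\ref{lem:tau}, this means $\rho(n)=\Omega(n)$ and $\rho(n)=\Omega(n^{1-1/b})$, respectively.
\end{proof}

\begin{remark}\label{rem:profit}
The $O(n^{1/2+\eps})$ bound of~\cite[Theorem~5]{GKL} rests on the inequality
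\begin{equation}\label{eq:lin}
F_S(x)\geq\frac x{e\mu_S}\qquad\text{for }0\leq x\leq\mu_S ,
\end{equation}
which Lemma~1 there claims for every log-concave cdf. It fails for the log-concave cdf $F_S(x)=x^2$ on $[0,1]$. For these sellers and uniform buyers, Theorem~\ref{th:profitrates} rules out even the ratio $n^{2/3}$.

When~\eqref{eq:lin} does hold, our improvement comes with absolute constants, for every $F_B$. Let $K=\infty$ and $\sum_n\rho(n)^{-2}\leq1$, and write $\tau=\tau_{7\rho}$. Lemma~\ref{lem:tau}, \eqref{eq:scale} and~\eqref{eq:mink} give $\sum_k\tau(k)^2\leq1$. In $A(7\rho,1/e,80)$ the seller price in round $m$ is at most $e\mu_Su_m$, and $\kappa_m^2\leq1+\sum_{i\leq m}k_i^2\tau(k_i)^2$. So the total expected spending is at most
\[
\frac{\mu_S}e\sum_m\frac{\kappa_m^2}{k_m}\leq\frac{\mu_S}e\Bigl(2+2\sum_ik_i\tau(k_i)^2\Bigr)\leq\frac{\mu_S}e\Bigl(2+4\sum_k\tau(k)^2\Bigr)\leq3\mu_S .
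\]
By Lemma~\ref{lem:gain}, this mechanism is $O(\rho)$-competitive with deficit $3\mu_S$.
\end{remark}

\section{Limited Stock}\label{sec:stock}

When $K$ is finite, the test for profit no longer involves the seller distribution. That distribution still determines how the ratio trades off against the deficit. For comparison, Theorem~7 of~\cite{GKL} gives the ratio $O(rK\ln n)$ with deficit $O(\mu_S)$, where $r=\max\{1,\mu_S/\mu_B\}$, for MHR buyers and sellers that satisfy~\eqref{eq:lin}.

\begin{theorem}\label{th:stock}
Let $K<\infty$ and suppose that trade is possible. For profit:
\begin{enumerate}
\item A ratio $\rho$ is achievable if and only if $\tau_{c\rho}(1)<\infty$ for some $c\geq1$. In that case a deterministic mechanism is $O(\rho)$-competitive with deficit $O(K)$, with constants independent of $K$. All four statements of Theorem~\ref{th:welfarerates} hold for profit as well.
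\item Let $F_B$ be MHR, let $F_S$ satisfy~\eqref{eq:lin}, and let $\lambda\geq1$ be nondecreasing with $\sum_{n\geq2}\frac1{\lambda(n)\,n\ln n}<\infty$. Then a deterministic mechanism is $O(r\sqrt K\lambda(n))$-competitive with deficit $O(\mu_S)$, with constants that depend only on $\lambda$.
\item Let $F_S$ be uniform on $[0,1]$ and let $F_B$ have bounded support. Then the best ratio independent of $n$ that can be attained with deficit $D\geq1$ is $\Theta(1+\sqrt{K/D})$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim follows from Theorem~\ref{th:profit} and the two bounds on $\Delta$ in~\eqref{eq:scale}. The explicit rates carry over because Lemma~\ref{lem:tau} holds for both objectives.

For the second claim, Lemma~\ref{lem:tau} gives a constant $c$, depending only on $\lambda$, such that $\rho=c\sqrt K\lambda$ has $\tau_\rho(1)\leq1/\sqrt K$. Markov's inequality gives $\bar q\leq2\mu_S$, so~\eqref{eq:lin} implies $F_S(x)\geq x/(2e\mu_S)$ on $[0,\bar q]$. By Lemma~\ref{lem:delta}, $\Delta_\rho\leq2e\mu_S$. Take $M=80$ and $\alpha=1/(8er)$. Then
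\[
q_0\leq e\mu_S\alpha\leq\mu_B/8\leq v(1)/2\leq p_0/2,
\]
and Lemma~\ref{lem:profitupper} gives the claim.

For the third claim, let $\rho\geq\omega/v(1)$ be constant. Lemmas~\ref{lem:tau} and~\ref{lem:delta} give $\tau_\rho(1)\leq1$ and $\Delta_\rho=\Theta(K/\rho^2)$. A large enough multiple of $1+\sqrt{K/D}$ therefore makes $\bar q+2\Delta_\rho\leq D$, and the first part of Theorem~\ref{th:profit} applies. By its second part, any constant ratio $\rho$ attained with deficit $D$ satisfies $K/\rho^2=O(D)$.
\end{proof}

In particular, the logarithmic lower bound for limited stock stated in~\cite[Remark~1]{GKL} does not hold. For exponential buyers and any fixed $K$, the ratio $(\ln\ln n)^{1+\eps}$ is achievable exactly when $\eps>0$.

\appendix
\section{Omitted Proofs}\label{sec:appendix}

Most upper bounds on $\tau$ come from grouping the terms of~\eqref{eq:psi} into blocks.

\begin{lemma}\label{lem:blocks}
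Let $1=L_0\leq L_1\leq\cdots$ be integers that tend to infinity, or a finite sequence that ends with $\infty$. Suppose that $v(L)\leq C\,v(L_i\rho(kL_i))$ for all integers $L$ with $L_i\leq L<L_{i+1}$. Then $\tau(k)\leq C\sum_{i:L_i<\infty}1/\rho(kL_i)$.
\end{lemma}
\begin{proof}
Let $\rho_i=\rho(kL_i)$, $z_i=v(L_i\rho_i)$ and $L_i\leq L<L_{i+1}$. The $L$-th term of~\eqref{eq:psi} is at most $Cz_i/\rho_i$. It vanishes for $\theta\leq z_i$, since then $\theta\leq v(L\rho_i)$ and
\[
LG(\theta)\geq LG(v(L\rho_i))=v(L\rho_i)/\rho_i\geq v(L)/\rho_i .
\]
So $\Psi_k(\theta)\leq\sum_i(Cz_i/\rho_i)\one\{\theta>z_i\}$. Integrate against $d\theta/\theta^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tau}]
We use repeatedly that the function $G$ for profit is at most the one for welfare, and that $\tau$ is unchanged when all buyer values are multiplied by a constant.

\medskip\noindent\emph{Part~\ref{t:all}.} Apply Lemma~\ref{lem:blocks} with $L_i=2^i$ and $C=2$, using that $v(L)/L$ is nonincreasing.

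\medskip\noindent\emph{Part~\ref{t:bdd}.} For the upper bound use a single block with $C=\omega/v(1)$. For the lower bound, the term $L=1$ gives $\Psi_k(\theta)\geq v(1)/\rho(2k)$ for all $\theta\geq\omega$.

\medskip\noindent\emph{Part~\ref{t:mhr}.} Scale the median of $F_B$ to $1$. Concavity of $\ln(1-F_B)$ gives $1-F_B(\theta)\leq2^{-\theta}$ for $\theta\geq1$. Hence $\mu_B\leq2$, and for $\theta\geq1$,
\[
G(\theta)\leq(\theta+1/\ln2)\,2^{-\theta}\leq3\theta\,2^{-\theta}.
\]
So $v(L)\leq\log_2(3L)$. Also $G(1/2)\geq1\cdot(1-F_B(1))=1/2$, so $v(1)\geq1/2\geq\mu_B/4$. Let $L_i$ be the least integer with $v(L_i)\geq2^iv(1)$, or $\infty$ if there is none. For $i\geq3$ we get $L_i\geq2^{2^{i-1}}/3\geq2^{2^{i-2}}$. Lemma~\ref{lem:blocks} with $C=2$ gives the upper bound.

For the exponential distribution of mean $1$ we have $\theta e^{-\theta}\leq G(\theta)\leq2\theta e^{-\theta}$ for $\theta\geq1$, so $v(L)\geq\ln L$ for $L\geq3$. Let $j\geq2$, $L=2^{2^j}-1$ and $\theta\in[2^{j+1},2^{j+2})$. Then $v(L)\geq2^{j-1}$ and $L\leq e^{\theta/2}$, so
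\[
\Psi_1(\theta)\geq2^{j-1}/\rho(2^{2^j})-2\theta e^{-\theta/2}.
\]
This interval has measure $2^{-j-2}$ under $d\theta/\theta^2$, and $\int_8^\infty2e^{-\theta/2}\,d\theta/\theta<1$. Summing over $j$ gives the lower bound.

\medskip\noindent\emph{Part~\ref{t:par}.} For $\theta\geq1$ we have $G(\theta)=g\theta^{1-b}$, where $g=b'$ for welfare and $g=1$ for profit. So $v(L)=(gL)^{1/b}$, and
\[
LG(\theta)=v(L)\bigl(v(L)/\theta\bigr)^{b-1}\qquad\text{for }\theta\geq v(L).
\]
Let $\rho_j=\rho(2^jk)$. For $2^j\leq L<2^{j+1}$, the $L$-th term of~\eqref{eq:psi} is at most $2v(2^j)/\rho_j$, and it vanishes unless $\theta>v(2^j)\rho_j^{1/(b-1)}$. So these terms together contribute at most $2\rho_j^{-b'}$ to $\tau(k)$.

For the lower bound, let $z_j=v(2^j)(2\rho_{j+1})^{1/(b-1)}$. The term $L=2^j$ gives $\Psi_k(\theta)\geq v(2^j)/(2\rho_{j+1})$ for $\theta\geq z_j$. Since $z_{j+1}\geq2^{1/b}z_j$, the interval $[z_j,z_{j+1})$ contributes at least $(1-2^{-1/b})(2\rho_{j+1})^{-b'}$.

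\medskip\noindent\emph{Part~\ref{t:worst}.} Suppose first that the series converges. Let $L_0=1$, $r_i=\rho(L_i)$ and $L_{i+1}=\lceil L_ir_i\rceil$. Lemma~\ref{lem:blocks} with $C=1$ gives $\tau(1)\leq\sum_i1/r_i$, which does not depend on $F_B$. If $r_{i+1}\leq2r_i$, then $\ln r_{i+1}\leq2\ln r_i$ and
\[
\sum_{L_i\leq n<L_{i+1}}\frac1{n\rho(n)\ln\rho(n)}\geq\frac{\ln r_i}{r_{i+1}\ln r_{i+1}}\geq\frac1{2r_{i+1}} .
\]
Along the remaining indices $i$, the numbers $r_{i+1}$ grow at least geometrically. Hence $\sum_i1/r_i<\infty$.

Suppose now that the series diverges. If $\rho$ is bounded, the exponential distribution works by Part~\ref{t:mhr}, so assume $\rho(n)\to\infty$. Let $N_0=1$, $r_i=\rho(N_i+1)$ and $N_{i+1}=\lceil N_ir_i^2\rceil$. Then $4\leq N_{i+1}/N_i\leq r_i^3$, and
\[
\sum_{N_i<n\leq N_{i+1}}\frac1{n\rho(n)\ln\rho(n)}\leq\frac{\ln(N_{i+1}/N_i)}{r_i\ln r_i}\leq\frac3{r_i}.
\]
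So $\sum_i1/r_i=\infty$. Let a buyer's value be uniform on $[2^i,2^{i+1}]$ with probability $z/N_i$ for each $i\geq0$, where $z\in[3/4,1]$ is the normalizing constant. Its mean is at most $4$. We have $G(2^{i-1})\geq2^iz/N_i\geq2^{i-1}/N_i$, so $v(N_i)\geq2^{i-1}$. For $\theta\geq2^{i+1}$,
\[
N_iG(\theta)\leq N_i\sum_{j>i}\frac{2^{j+1}}{N_j}\leq\frac{2^{i+3}}{r_i^2}.
\]
Fix $c\geq1$ and consider the function $\Psi_1$ of the ratio $c\rho$. Whenever $r_i\geq32c$, the term $L=N_i$ gives $\Psi_1(\theta)\geq2^{i-2}/(cr_i)$ on $[2^{i+1},2^{i+2})$. This interval contributes at least $1/(16cr_i)$ to $\tau_{c\rho}(1)$, which is therefore infinite.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delta}]
Since $\tau$ is nonincreasing, for every $y>0$,
\[
y\cdot\bigl|\{k\leq K:\tau(k)\geq2y\}\bigr|\ \leq\ \sup_{k\leq K}k\,(\tau(k)-y)_+\ \leq\ \sum_{k\leq K}(\tau(k)-y)_+ .
\]
Put $y=F_S(x)$ and integrate over $[0,\bar q]$. If $F_S(x)\geq(x/s)^a$, the $k$-th term on the right is at most $\tau(k)$ and vanishes for $x\geq s\tau(k)^{1/a}$. This gives the upper bound.

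If $F_S(x)=\Theta(x^a)$, then $c_1x^a\leq F_S(x)\leq c_2x^a$ on all of $[0,\bar q]$ for some $c_1,c_2>0$. The index $k$ is counted on the left for all $x\leq x_k:=(\tau(k)/(2c_2))^{1/a}$. Here $x_k\leq\bar q$, because $\tau(k)\leq1\leq2c_2\bar q^{\,a}$. So $k$ contributes at least $\int_0^{x_k}c_1x^a\,dx=\Omega(\tau(k)^{1+1/a})$.
\end{proof}

\end{document}
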